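\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\RInd}{\operatorname{RInd}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\begin{document}

\title{The Complete Cohomology of the Dunkl and $q$-Dunkl Operators of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dunkl operators of the symmetric group and the $q$-Dunkl operators of the affine Hecke algebra of type $A$ are commuting operators on polynomials in $N$ variables. Each family defines a deformation of the de Rham complex. The cohomology in degree zero is the space of singular polynomials, which Dunkl classified. We determine the cohomology in all degrees. An isotype $\lambda$ occurs exactly when it satisfies a congruence condition. Up to an explicit shift, its graded multiplicity is then the Poincar\'e polynomial of $GL_k(\C)$, where $k$ is the largest integer such that $\lambda$ contains a rectangle with $k+1$ rows and $k$ columns. The same formula gives all extension groups from a Weyl module to a divided power, for quantum $GL_n$ at a root of unity in characteristic zero and for $GL_n$ in characteristic $p$ when $N<p^2$. We deduce the cohomology of all Specht modules in a range of degrees, and all equivariant Betti numbers of the arrangements of points having $j$ disjoint groups of $e$ equal coordinates.
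\end{abstract}

\section{Introduction}

Two families of commuting, degree-lowering operators on $\mathcal P=\C[x_1,\dots,x_N]$ belong to the root system of type $A$. Let $s_{ij}$ interchange $x_i$ and $x_j$, and put $s_i=s_{i,i+1}$. The first family consists of the Dunkl operators
\[
D_i=\frac{\partial}{\partial x_i}-c\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}).
\]
The second comes from the affine Hecke algebra. In the notation of \cite{D21} let
\begin{gather*}
T_i=\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}(1-s_i)+ts_i,\qquad wp(x)=p(qx_N,x_1,\dots,x_{N-1}),\\
\xi_i=t^{i-1}T_i\cdots T_{N-1}wT_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
The $q$-Dunkl operators of Baker and Forrester \cite{BF} are $D_N=x_N^{-1}(1-\xi_N)$ and $D_i=t^{-1}T_iD_{i+1}T_i$. Fix integers $m\ge1$ and $e\ge2$. For the first family we take $c=m/e$ in lowest terms. For the second we assume that $q^at^b=1$ exactly when $(a,b)\in\Z(m,e)$; here $m$ and $e$ need not be coprime. For $e\le N$ these are the singular parameters of \cite{DJO} and \cite{D21}.

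Since the $D_i$ commute, $\partial=\sum_iD_i\otimes dx_i\wedge$ is a differential on polynomial forms. Let $H^i$ be its cohomology, graded by total degree ($\deg x_j=\deg dx_j=1$). This is the $i$th derived functor of the joint kernel of the $D_j$. It is therefore a module for $\mathcal S_N$, or for the Hecke algebra $\mathcal H_N(t)$, which is semisimple. Isotypes are partitions of $N$, with $(N)$ the isotype of the constants. The space $H^0$ consists of the singular polynomials. Our aim is to determine every $H^i$.

The answer is read from the numbers $\beta_r=\lambda_r-r+1$ ($r\ge1$) of a partition $\lambda$, which we call its \textit{beads}. Let $b_0>\dots>b_k$ be the nonnegative beads. Exactly $k$ negative integers are not beads; call these \textit{gaps} $g_1<\dots<g_k$, and put $g_0=|\lambda|$. Then $\sum_rb_r=\sum_rg_r$. The partition $\lambda$ has the same $e$-core as $(|\lambda|)$ exactly when $g_0,\dots,g_k$ are congruent modulo $e$ to $b_0,\dots,b_k$ in some order.

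\begin{definition}
The partition $\lambda$ is \textrm{admissible} if it has the same $e$-core as $(|\lambda|)$ and $b_0,\dots,b_k$ are distinct modulo $e$. In this case put $d=\sum_{r=0}^k\fl{b_r/e}$ and
\begin{gather}
a(\lambda)=\binom{k+1}2+2kd-\sum_{r=1}^kg_r+\sum_{0\le r<s\le k}\left(\left\lfloor\frac{g_s-g_r}{e}\right\rfloor-\left\lfloor\frac{b_r-b_s}{e}\right\rfloor\right),\label{adef}\\
\Pi_\lambda(z)=z^{a(\lambda)}(1+z)(1+z^3)\cdots(1+z^{2k-1}).\label{Pidef}
\end{gather}
If $\lambda$ is not admissible put $\Pi_\lambda=0$.
\end{definition}

We prove that, for both families, \textit{the multiplicity of the isotype $\lambda$ in $H^i$ is the coefficient of $z^i$ in $\Pi_\lambda$} (Theorem \ref{dunkl}). This is deduced from a result on Weyl modules $\Delta(\lambda)$ of quantum $GL_n$ in quantum characteristic $e$:
\[
\sum_i\dim\Ext^i\big(\Delta(\lambda),\Delta(N)\big)z^i=\Pi_\lambda(z).
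\]
It holds in characteristic zero, and in characteristic $p$ when $N<ep$ (Theorem \ref{main}). It gives the cohomology of Specht modules in degrees up to $2e-4$ (Corollary \ref{specht}). The method also gives the Betti numbers of a family of subspace arrangements (Corollary \ref{betti}).

The complex appears in the work of Dunkl, de Jeu and Opdam \cite{DJO}. Dunkl determined $H^0$ for the first family in \cite{D05}. For the second he did so in \cite{D21}, using an existence theorem obtained with Colmenarejo \cite{CD}. For $GL_n$ in characteristic $p$ the groups $\Ext^i(\Delta(\lambda),\Delta(N))$ are known for all $\lambda$ when $i=0$, by James \cite{J}, and when $i=1$, by Donkin and Geranios \cite{DG}. Those two results need no bound on $N$. The formulas in all degrees that we know concern special shapes: one column (Akin \cite{Ak}), $GL_2$ (Parker \cite{Pa}), and weights differing by a root (Kulkarni \cite{Ku}). Our techniques use Lusztig's comparison of completed Hecke algebras \cite{Lu} and parity arguments in the manner of Cline, Parshall and Scott \cite{CPS}. One step relies on the equivalences of Kazhdan--Lusztig \cite{KL} and Kashiwara--Tanisaki \cite{KT}.

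Section \ref{prelim} recalls the facts we need about quantum $GL_n$ and translates the problem into that language. Section \ref{necessary} excludes the partitions that are not admissible. In Section \ref{restrict} restriction to fewer variables yields a recursion and an upper bound. Section \ref{conclud} shows that the bound is attained and draws the consequences.

\section{\label{prelim}Preliminary Results}

\subsection{Polynomial representations}

Let $\K$ be an algebraically closed field and $\zeta\in\K^\times$. Suppose that $e$ is the least positive integer with $1+\zeta+\dots+\zeta^{e-1}=0$. The choice $\zeta=1$, $e=\operatorname{char}\K$ gives the ordinary group $GL_n$. Let $\mathcal C_N$ be the category of finite-dimensional polynomial representations of degree $N$ of quantum $GL_n$, $n\geq N$; it does not depend on $n$. Let $V$ be the natural module and let $X^{(1)}$ denote the pull-back of a classical $GL_n$-module $X$ by the quantum Frobenius map. We use the following standard facts \cite{Do1,Do2,HY}.

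(P1) $\mathcal C_N$ is a highest weight category for the dominance order. It has a duality that fixes simple modules and exchanges $\Delta(\lambda)$ with $\nabla(\lambda)$. The divided power $\Delta(N)$ is projective, and $\nabla(N)$ is the symmetric power. Partitions with different $e$-cores lie in different blocks. Extension groups between Weyl modules with at most $n'$ rows may be computed for $GL_{n'}$. The sum $\sum_i(-1)^i\dim\Ext^i(\Delta(\lambda),M)$ is the coefficient of the Schur function $s_\lambda$ in $\ch M$.

(P2) The exact functor $-\otimes V:\mathcal C_{N-1}\to\mathcal C_N$ has an exact right adjoint $E$, which takes the part of degree one in the last variable. It sends $\Delta(N)$ to $\Delta(N-1)$ and $\nabla(N)$ to $\nabla(N-1)$. The module $\Delta(\mu)\otimes V$ is filtered by the Weyl modules of the partitions obtained by adding a box to $\mu$, with the more dominant ones lower in the filtration.

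(P3) For a weight $\nu$ put $\beta_r=\nu_r-r+1$, and let $\RInd\nu$ be its derived induction from the Borel subgroup. If $\nu$ is dominant then $\RInd\nu=\nabla(\nu)$. If $\beta_r=\beta_{r+1}$ then $\RInd\nu=0$. If $0<\beta_{r+1}-\beta_r<e$ then $\RInd\nu\cong\RInd\nu'[-1]$, where $\nu'$ is obtained by exchanging $\beta_r$ and $\beta_{r+1}$.

(P4) The truncated symmetric power $\bar S^r$ is simple. Its character is the sum of the monomials of degree $r$ with all exponents below $e$. By the tensor product theorem
\[
L_j^N:=\bar S^{N-ej}\otimes(S^jV)^{(1)}
\]
is simple when $0\le j\le N/e$ and $j!\ne0$ in $\K$. We put $L_j^N=0$ for $N<ej$.

The characters satisfy
\begin{equation}
\sum_{N,j}y^j\ch L^N_j=\prod_{r=1}^n\ \sum_{s\ge0}y^{\fl{s/e}}x_r^s.\label{gen}
\end{equation}
Suppose $\fl{N/e}!\neq0$ in $\K$. Setting $y=1$ shows that $\Delta(N)$ and $\nabla(N)$ have the composition factors $L_j^N$, $0\le j\le N/e$, each once. Taking the coefficient of $x_n$ shows that $EL_j^N\cong L_j^{N-1}$.

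\subsection{Change of parameters}

We compare the two families of operators by means of a third. Let $\omega$ be a primitive $l$th root of unity and let $\gamma_i$ be the substitution $x_i\mapsto\omega x_i$. Let $R_{ij}$ be the set of $l$ reflections in $G(l,1,N)$ that exchange $\C x_i$ and $\C x_j$. Fix a transcendental number $\theta$ and put
\begin{gather*}
y_i=\frac{\partial}{\partial x_i}-c\sum_{j\ne i}\sum_{s\in R_{ij}}\frac1{x_i-sx_i}(1-s),\qquad u_i=x_iy_i-c\sum_{j>i}\sum_{s\in R_{ij}}s,\\
D_i=y_i+\frac{\theta}{x_i}\Big(1-\frac1l\sum_{r=1}^l\gamma_i^r\Big).
\end{gather*}
These $D_i$ are Dunkl--Opdam operators \cite{DO}. We call this the case $(l,c)$. The case $(1,c)$ is the first family of the Introduction, and we call the second family the $q$-case.

To each case we attach a one-dimensional commutative algebraic group $G$, written multiplicatively, and a function $\varphi$ on $G$.
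\begin{itemize}
\item In the $q$-case let $G=\C^\times$, $Y_i=\xi_i$, $\tau=t$ and $\varphi(Y)=1-Y$.
\item In the case $(l,c)$ let $G=\C\times\langle\omega\rangle$, $Y_i=(u_i,\gamma_i)$, $T_i=s_i$, $\tau=1$, $q=(1,\omega)$ and $t=(-cl,1)$. Let $\varphi(u,\gamma)$ be $u$ if $\gamma=1$, and $u+\theta$ otherwise.
\end{itemize}
In every case $D_N=x_N^{-1}\varphi(Y_N)$ and $D_i=\tau^{-1}T_iD_{i+1}T_i$.

We recall the usual presentations and PBW theorems \cite{Ch,DO,W}. The algebra $S=\C[G^N]$ acts on $\mathcal P$ through the $Y_i$. With the $T_i$ it generates an affine or graded Hecke algebra $B_0$, which is free over $S$ on the elements $T_\sigma$, $\sigma\in\mathcal S_N$. This algebra acts faithfully on $S$ by
\begin{equation}
T_i-\tau=f(Y_i/Y_{i+1})(\sigma_i-1).\label{DL}
\end{equation}
Here $\sigma_i$ exchanges $Y_i$ and $Y_{i+1}$, and $f$ is a rational function on $G$ with divisor $(t)-(1)$. The operator $\pi=x_NT_{N-1}^{-1}\cdots T_1^{-1}$ satisfies
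\begin{equation}
\begin{gathered}
F(Y_1,\dots,Y_N)\,\pi=\pi\,F(Y_2,\dots,Y_N,qY_1)\quad(F\in S),\\
T_i\pi=\pi T_{i+1}\quad(i\le N-2),\qquad T_{N-1}\pi^2=\pi^2T_1.
\end{gathered}\label{rot}
\end{equation}
Adjoining $\pi$ to $B_0$, subject to these relations, gives $B^+=\C[x_1,\dots,x_N]\otimes B_0$. Adjoining $\pi^{-1}$ instead, subject to the corresponding relations, gives $B^-=B_0\otimes\C[x_1^{-1},\dots,x_N^{-1}]$. The $B^+$-module $\mathcal P$ is induced from the character $T_i\mapsto\tau$, $Y_i\mapsto t^{N-i}$ of $B_0$.

For any function $\chi$ on $G$ the element $\pi^{-1}\chi(Y_N)$ satisfies the same relations as $\pi^{-1}$, because $\chi(Y_{N-1})\chi(Y_N)$ commutes with $T_{N-1}$. Taking $\chi=\varphi$ makes $\mathcal P$ a $B^-$-module in which $x_i^{-1}$ acts by $D_i$.

\begin{proposition}\label{change}
In the $q$-case and in the case $(1,m/e)$, the graded multiplicities of the isotypes in $H^i$ are those of the case $(1,1/e)$, with total degrees multiplied by $m$.
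\end{proposition}

\begin{proof}
We first compare either case with the case $(m,1/e)$. In all three the subgroup $\Lambda\subset G$ generated by $q$ and $t$ is $\Z^2/\Z(m,e)$. The logarithm identifies the formal neighbourhoods of $\Lambda$, compatibly with the group laws. Under this identification the functions $f$ agree up to units. So do the functions $\varphi$, each of which has on $\Lambda$ only a simple zero at $1$.

Consider graded modules that are bounded below, have finite-dimensional components, and have $S$-weights in $\Lambda^N$. Following Lusztig \cite{Lu}, complete $S$ along a finite $\mathcal S_N$-stable subset of $\Lambda^N$. By (\ref{DL}) the completions of $B_0$ are one and the same algebra of operators on the completion of $S$. The elements $T_i-\tau$ of two cases differ by a unit $\kappa(Y_i/Y_{i+1})$, with $\kappa$ independent of $i$. Hence the relations (\ref{rot}) correspond. The categories of such $B_0$-, $B^+$- and $B^-$-modules are therefore identified, compatibly with restriction to $B_0$, and so with induction and coinduction. In particular the $B^+$-modules $\mathcal P$ correspond. The $B^-$-modules $\mathcal P$ correspond after replacing $\pi^{-1}$ by $\pi^{-1}\chi(Y_N)$ with $\chi$ a unit, and this replacement is an automorphism of the category.

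The joint kernel of the $x_i^{-1}$ in a $B^-$-module is $\{v:\pi^{-1}B_0v=0\}$, which is the same in all cases. A module coinduced from $B_0$ is cofree over $\C[x_1^{-1},\dots,x_N^{-1}]$, so it has no higher cohomology. Thus $H^i$ is computed by the canonical resolution by coinduced modules, and the graded $B_0$-modules $H^i$ correspond. The subspaces $\bigcap_{j\in J}\ker(T_j-\tau)$ are the same in all cases. Their dimensions determine the multiplicities of the isotypes, since the Kostka matrix is invertible.

Now consider the case $(m,1/e)$. Let $\iota$ be contraction with the Euler vector field, and let the group act on forms. On a joint eigenspace of the $\gamma_i$ one has
\[
\partial\iota+\iota\partial=(\text{total degree})+\theta\,\#\{i:\gamma_i\ne1\}-\frac1e\sum_{i<j}\sum_{s\in R_{ij}}(1-s).
\]
This is invertible unless every $\gamma_i$ is $1$, because $\theta$ is transcendental. So only the forms fixed by all $\gamma_i$ contribute. They are the polynomial forms in $x_1^m,\dots,x_N^m$, and on them
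\[
\partial=d-\frac1e\sum_{i<j}d\log(x_i^m-x_j^m)\wedge(1-s_{ij}).
\]
This is the differential of the case $(1,1/e)$ in the variables $x_i^m$.
\end{proof}

\subsection{\label{passage}Passage to Weyl modules}

Let $c=1/e$ and $\K=\C$. Category $\mathcal O$ of the rational Cherednik algebra of $\mathcal S_N$ is equivalent to $\mathcal C_N$. The standard module with lowest isotype $\lambda$ goes to $\Delta(\lambda)$, and in particular $\mathcal P$ goes to $\Delta(N)$. This is due to Rouquier \cite{R} for $e>2$; for all $e$ see \cite{Lo,RSVV}.

In $\mathcal O$ the injective objects are cofree over $\C[D_1,\dots,D_N]$ and the projective objects are free over $\mathcal P$. Consequently (see \cite{G}) the multiplicity of $\lambda$ in $H^i$ is $\dim\Ext^i(\Delta(\lambda),\Delta(N))$. Likewise, for a submodule $I\subset\mathcal P$, its multiplicity in $\operatorname{Tor}_i^{\mathcal P}(I,\C)$ is $\dim\Ext^i(I,\nabla(\lambda))$. The Euler element shows that in both cases $\lambda$ occurs only in degree
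\[
\delta(\lambda)=\frac1e\left(\binom N2-\sum_{(r,s)\in\lambda}(s-r)\right).
\]

\section{\label{necessary}Necessary Conditions for Nonzero Cohomology}

In this section and the next we fix $\ell\ge0$ with $\ell!\ne0$ in $\K$. We consider only degrees $N<e(\ell+1)$, and we fix $n\ge e(\ell+1)$.

Let $\bar\beta\in\{0,\dots,e-1\}$ be the residue of $\beta$. Let $\varepsilon(\lambda)$ be $-1$ raised to the number of pairs $r<s\le n$ with $\bar\beta_r<\bar\beta_s$. Say that a module $M$ \textit{has parity} if there is a sign $\eta$ such that $\Ext^i(\Delta(\lambda),M)\neq0$ implies $(-1)^i=\eta\,\varepsilon(\lambda)$. Each $\nabla(\mu)$ has parity.

\begin{lemma}\label{twist}
Let $X$ be $S^jV$ or $\Lambda^jV$, with $j\le\ell$. If $M$ has parity then so does $M\otimes X^{(1)}$. If $\Ext^*(\Delta(\lambda),\nabla(\mu)\otimes X^{(1)})\ne0$ then $\lambda_1\ge\mu_1$.
\end{lemma}

\begin{proof}
By the tensor identity, $\nabla(\mu)\otimes V^{(1)}$ is an iterated extension, in the derived category, of the objects $\RInd\nu$, where $\nu$ is obtained from $\mu$ by adding $e$ to one $\beta_r$. Sort the resulting sequence by means of (P3). The object is either $0$ or $\nabla(\lambda)[-h]$, where $h$ is the number of beads passed. These beads have residues different from that of $\beta_r$, so $\varepsilon(\lambda)=(-1)^h\varepsilon(\mu)$. Also $\lambda_1\ge\mu_1$.

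In a highest weight category every $M$ is an iterated extension of objects $\nabla(\mu)[-i]$ with $\Ext^i(\Delta(\mu),M)\ne0$. So tensoring with $V^{(1)}$ preserves parity. Both assertions follow by iteration, since $X$ is a direct summand of $V^{\otimes j}$.
\end{proof}

\begin{proposition}\label{vanish}
Suppose $\bar S^r$ has parity for all $r<e\ell$. If $|\lambda|=N<e(\ell+1)$ and $\lambda$ is not admissible, then $\Ext^*(\Delta(\lambda),L_j^N)=0$ for all $j$.
\end{proposition}

\begin{proof}
By (P1) we may assume that $\lambda$ has the same core as $(N)$. Then two nonnegative beads are congruent modulo $e$. Put $\kappa_s=y^{\fl{s/e}}$ for $s\ge0$ and $\kappa_s=0$ for $s<0$. By the Cauchy and Jacobi--Trudi formulas the coefficient of $s_\lambda$ in (\ref{gen}) is
\[
\det\big(\kappa_{\beta_r+s-1}\big)_{r,s=1}^n.
\]
The two beads give proportional rows, so the determinant is zero. Thus $\Ext^*(\Delta(\lambda),L_j^N)$ has Euler characteristic zero for every $j$.

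For $j\ge1$ the module $L_j^N$ has parity by Lemma \ref{twist}, so all these groups vanish. Since $\lambda\ne(N)$ we also have $\Ext^*(\Delta(\lambda),\nabla(N))=0$. Hence the groups vanish for the remaining composition factor $L_0^N$ of $\nabla(N)$.
\end{proof}

The hypothesis of this proposition will be established in Theorem \ref{simple}.

\section{\label{restrict}Restrictions}

We now relate the extension groups for different partitions by means of the functor $E$. Until Theorem \ref{simple} we assume the conclusion of Proposition \ref{vanish}.

\begin{definition}
A \textrm{compatible family} $M$ is a sequence of modules $M_N\in\mathcal C_N$, $N<e(\ell+1)$, such that $EM_N\cong M_{N-1}$ and all composition factors of $M_N$ are among the $L_j^N$. Put
\[
P_M(\lambda)=\sum_i\dim\Ext^i(\Delta(\lambda),M_{|\lambda|})z^i.
\]
\end{definition}

The modules $\Delta(N)$ form a compatible family $\Delta$, and for each $j\le \ell$ the modules $L_j^N$ form a compatible family $L_j$. In any compatible family $P_M(\lambda)=0$ unless $\lambda$ is admissible.

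Let $|\mu|=N-1$. Adding a box to $\mu$ moves a bead from $s-1$ to $s$ for some $s$, which we call the \textit{position} of the box. A larger position gives a more dominant partition. Call the result an \textit{admissible extension} of $\mu$ if it is admissible. All admissible extensions have the same core, so their positions are congruent modulo $e$.

By (P2) we have $\Ext^i(\Delta(\mu)\otimes V,M_N)=\Ext^i(\Delta(\mu),M_{N-1})$. If $\lambda$ is the only admissible extension of $\mu$, it follows that $P_M(\lambda)=P_M(\mu)$. If there are exactly two, $\lambda$ and a more dominant one $\nu$, there is an exact sequence
\begin{equation}
\begin{split}
\cdots\to\Ext^{i-1}(\Delta(\nu),M_N)&\to\Ext^i(\Delta(\lambda),M_N)\\
&\to\Ext^i(\Delta(\mu),M_{N-1})\to\Ext^i(\Delta(\nu),M_N)\to\cdots.
\end{split}\label{les}
\end{equation}
If moreover $\mu$ is not admissible, then $P_M(\lambda)=zP_M(\nu)$.

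Let $\lambda$ be admissible. Call a residue \textit{used} if some $b_r$ has that residue. Let $\rho$ be used, and let $b$ and $g$ be the members of $\{b_0,\dots,b_k\}$ and $\{g_0,\dots,g_k\}$ of residue $\rho$. If $\rho-1$ is used, let $b'$ and $g'$ be the members of residue $\rho-1$. We consider three moves:
\begin{itemize}
\item[(A)] $(b,b')\mapsto(b-1,b'+1)$, when $\rho-1$ is used, $b\ge1$ and $b'\ne b-1$;
\item[(B)] $(g,g')\mapsto(g-1,g'+1)$, when $\rho-1$ is used, $g'\le-2$ and $g'\ne g-1$;
\item[(C)] $(b,g)\mapsto(b-1,g-1)$, when $\rho-1$ is not used and $\rho\not\equiv0$.
\end{itemize}
Each produces an admissible partition $\lambda'$ with the same $k$ and $d$. Its size is $|\lambda|-1$ if $g_0$ is altered, and $|\lambda|$ otherwise.

\begin{lemma}\label{moves}
For each move, $z^{-a(\lambda')}P_M(\lambda')=z^{-a(\lambda)}P_M(\lambda)$.
\end{lemma}

\begin{proof}
Obtain $\mu$ from $\lambda$ by removing the box at position $b$ in (A) and (C), and the box at position $g'+1$ in (B). In (\ref{adef}), a floor term in which only one of the two entries is altered does not change, because the other entry has a residue different from $\rho$ and $\rho-1$.

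Suppose first that $g_0$ is not altered.
\begin{itemize}
\item In (A), $\mu$ has two nonnegative beads of residue $\rho-1$, and an admissible extension must move one of them.
\item In (B), $\mu$ has two gaps of residue $\rho$, and an admissible extension must fill one of them.
\item In (C), $\mu$ has a gap but no nonnegative bead of residue $\rho$. The only positions of residue $\rho$ at which a box can be added are $b$ and $g$.
\end{itemize}
In each case $\mu$ is not admissible and its admissible extensions are $\lambda$ and $\lambda'$. By (\ref{les}) it remains to check that $a$ is larger by one for the less dominant of the two.

In (A) we have $b-b'\equiv1$. If $b>b'$ then $\lambda'$ is less dominant and $\fl{(b-b')/e}$ decreases by one. If $b<b'$ then $\lambda'$ is more dominant and $\fl{(b'-b)/e}$ increases by one. In (B), if $g<g'$ then $\lambda'$ is less dominant and $\fl{(g'-g)/e}$ increases by one. If $g>g'$ then $\lambda'$ is more dominant and $\fl{(g-g')/e}$ decreases by one. In (C), $\lambda'$ is less dominant and $-\sum_{r\ge1}g_r$ increases by one. No other term of (\ref{adef}) changes.

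Now suppose that $g=g_0$ in (B) or (C). Then $\mu=\lambda'$. In (B), a box at a nonnegative position of residue $\rho$ would create a second nonnegative bead of that residue, and the only gap of $\mu$ of residue $\rho$ is $g'+1$. In (C), the only available position of residue $\rho$ is $b$. So $\lambda$ is the only admissible extension and $P_M(\lambda)=P_M(\lambda')$. In (B) the term $-\sum_{r\ge1}g_r$ decreases by one and $\fl{(g'-g_0)/e}$ increases by one. In (C) no term changes. Thus $a(\lambda')=a(\lambda)$.
\end{proof}

\begin{lemma}\label{connected}
Admissible partitions of size less than $e(\ell+1)$ with given $(k,d)$ exist exactly when $k<e$ and $k+d\le\ell$. They are connected by the moves and their inverses, within this range of sizes.
\end{lemma}

\begin{proof}
Call $\fl{x/e}$ the \textit{level} of $x$. An admissible partition amounts to the following data: $k+1$ used residues; a nonnegative bead level on each of them; the choice of one of them as the residue of $g_0$; and a negative gap level on each of the others. The level of $g_0$ is then $d-\sum_{r\ge1}\fl{g_r/e}$. This is at least $d+k$, with equality when all gaps have level $-1$. This proves the first assertion.

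Moves with $\rho\not\equiv0$, and their inverses, preserve all levels. By (C) the used residues can be slid to any $(k+1)$-subset of $\{0,\dots,e-1\}$. When they are consecutive, (A) permutes the beads among them arbitrarily, and (B) does the same for $g_0,\dots,g_k$. (When an exchange is forbidden because $b'=b-1$ or $g'=g-1$, the two levels are equal and nothing needs exchanging.) So partitions with the same bead levels and gap levels are connected.

If $k\ge1$ we can place any two beads, or $g_0$ and any gap, on the residues $0$ and $e-1$. Then (A) with $\rho=0$ transfers one unit of level from a bead of positive level to any other bead. Move (B) with $\rho=0$ and $g=g_0$ raises any gap level below $-1$, and lowers the size. In this way we reach bead levels $d,0,\dots,0$ and gap levels $-1,\dots,-1$.
\end{proof}

By these lemmas $z^{-a(\lambda)}P_M(\lambda)$ depends only on $(k,d)$. We denote it by $f_M(k,d)$. For $k=0$ we have $\lambda=(N)$ and $a(\lambda)=0$. Since $\Delta(ed)$ is the projective cover of $L_d^{ed}$,
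\begin{equation}
f_M(0,d)=[M_{ed}:L_d^{ed}].\label{start}
\end{equation}

\begin{proposition}\label{rec}
If $k+1<e$ and $k+d+1\le\ell$ then, coefficientwise,
\[
f_M(k+1,d)\le f_M(k,d)+z^{2k+1}f_M(k,d+1).
\]
Equality holds if no power of $z$ occurs in both $f_M(k,d)$ and $z^{2k}f_M(k,d+1)$.
\end{proposition}

\begin{proof}
Put $N=e(k+d+1)$. Choose an admissible $\mu$ with invariants $(k,d)$ such that all gaps have level $-1$, the residue $0$ is not used, and $g_0=N-1$. Let $b$ be its nonnegative bead of residue $e-1$. A box of position divisible by $e$ can be added at exactly two positions, $b+1$ and $0$. The first gives an admissible $\nu$ with invariants $(k,d+1)$. The second creates the bead $0$ and the gap $-1$, and gives an admissible $\lambda$ with invariants $(k+1,d)$.

From $\mu$ to $\nu$ only the term $2kd$ of (\ref{adef}) changes, so $a(\nu)=a(\mu)+2k$. From $\mu$ to $\lambda$ the first three terms increase by $k+1$, $2d$ and $1$. The floor terms already present do not change. The new bead contributes $-\sum_r\fl{b_r/e}=-d$. The new gap contributes
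\[
\left\lfloor\frac{-1-N}e\right\rfloor+\sum_{r=1}^k\left\lfloor\frac{-1-g_r}e\right\rfloor=-(k+d+2).
\]
Hence $a(\lambda)=a(\mu)$. The inequality now follows from (\ref{les}). Under the last hypothesis all maps $\Ext^i(\Delta(\mu),M_{N-1})\to\Ext^i(\Delta(\nu),M_N)$ are zero, which gives equality.
\end{proof}

We can now remove the assumption made at the beginning of the section.

\begin{theorem}\label{simple}
Let $|\lambda|=N<e(\ell+1)$. If $\lambda$ is not admissible then $P_{L_j}(\lambda)=0$ for all $j$. If $\lambda$ is admissible then
\begin{equation}
\sum_jy^jP_{L_j}(\lambda)=y^dz^{a(\lambda)}\prod_{r=1}^k(1+yz^{2r-1}).\label{Lformula}
\end{equation}
Moreover $\bar S^N$ has parity.
\end{theorem}

\begin{proof}
Use induction on $\ell$. The hypothesis of Proposition \ref{vanish} is empty for $\ell=0$, and for $\ell>0$ it is part of the inductive hypothesis. So the first assertion and the results of this section hold.

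We claim that $f_{L_j}(k,d)$ is the coefficient of $y^{j-d}$ in $\prod_{r=1}^k(1+yz^{2r-1})$. For $k=0$ this is (\ref{start}). If it holds for $k$, then all exponents in $f_{L_j}(k,d)$ have the parity of $j-d$, and those in $z^{2k}f_{L_j}(k,d+1)$ have the opposite parity. Equality holds in Proposition \ref{rec}, and this is the claim for $k+1$.

In particular $\Ext^*(\Delta(\lambda),\bar S^N)$ vanishes unless $\lambda$ is admissible with $d=0$. In that case it is one-dimensional and lies in degree $a(\lambda)$, so $(-1)^{a(\lambda)}$ is the coefficient of $s_\lambda$ in
\[
\ch\bar S^N=\sum_j(-1)^j\ch\big(\nabla(N-ej)\otimes(\Lambda^jV)^{(1)}\big).
\]
Since $\lambda_1=b_0<e$, Lemma \ref{twist} shows that only $j=\fl{N/e}$ contributes. The module in that term has parity, by the same lemma. Therefore $(-1)^{a(\lambda)}\varepsilon(\lambda)$ does not depend on $\lambda$, and $\bar S^N$ has parity.
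\end{proof}

For the family $\Delta$, equation (\ref{start}) gives $f_\Delta(0,d)=1$. Proposition \ref{rec} then gives the coefficientwise bound
\begin{equation}
P_\Delta(\lambda)\le\Pi_\lambda(z).\label{upper}
\end{equation}
Parity does not show that this is an equality, because $\Pi_\lambda$ has terms in adjacent degrees.

\section{\label{conclud}Concluding Argument}

The lower bound comes from the affine Grassmannian. Let $\K=\C$ and $2\le n\le e$. A regular block of quantum $SL_n$ is equivalent to the category of perverse sheaves on the affine Grassmannian that are constant along Iwahori orbits. A Weyl module goes to the extension by zero of the shifted constant sheaf on an orbit. This is the combination of \cite{KL} and \cite{KT} described in \cite[\S1.2]{ABG}. Extension groups may be computed in the constructible derived category \cite[Corollary 3.3.2]{BGS}.

We spell out the labelling. Give $\C((X))^n$ a topological basis $v_s$ ($s\in\Z$) with $Xv_s=v_{s+n}$. The Iwahori subgroup stabilizes all the lattices spanned by $\{v_{s'}:s'\ge s\}$. Suppose $\lambda$ has at most $n$ rows and $\beta_r=e\alpha_r-\rho_r$ for $r\le n$, where $\rho_1,\dots,\rho_n$ is a permutation of $1,\dots,n$. Then $\Delta(\lambda)$ corresponds to the orbit of the lattice generated by the vectors $v_{n\alpha_r-\rho_r}$. This is the usual labelling of orbits by dominant alcoves: on both sides, crossing a wall exchanges two cyclically adjacent residues.

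\begin{lemma}\label{geometry}
For $\K=\C$ the number $\tot(k,d):=f_\Delta(k,d)|_{z=1}$ does not depend on $e>k$, and $\tot(k,0)=2^k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Let $k\ge1$ and $n=k+1\le e$, and take
\[
\lambda=\big(e(d+1)-1,(e-1)^k\big),\qquad N=e(d+n)-n.
\]
This partition is admissible with invariants $(k,d)$. By (P1) we may compute with $GL_n$, where $\lambda$ and $(N)$ lie in one regular block. Their lattices are generated by
\[
v_{nd+n-1},v_{n-2},\dots,v_0\qquad\text{and}\qquad v_{n(d+k)},v_{-1},\dots,v_{-k},
\]
respectively. These do not involve $e$, which proves the first assertion.

Let $d=0$. The first lattice $\mathcal L_0$ is spanned by $\{v_s:s\ge0\}$, and its orbit is a point. The orbit $Z$ of the second is an affine space of dimension $k^2$. Its points are the lattices generated by
\[
v_{nk}\qquad\text{and}\qquad v_{-r}+\sum_{s=0}^{k-1}A_{rs}v_{ns}\quad(1\le r\le k),
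\]
where $A$ is an arbitrary $k\times k$ matrix. Let $U$ be the open cell of lattices complementary to the span of $\{v_s:s<0\}$. An element of the lattice above lies in that span only if it is a constant linear combination of the last $k$ generators in which the rows of $A$ cancel. Hence
\[
Z\cap U=\{\det A\ne0\}=GL_k(\C).
\]
The action $v_s\mapsto u^sv_s$ of $\C^\times$ preserves the Iwahori orbits and contracts $U$ to $\mathcal L_0$ as $u\to\infty$. By the contraction principle, the costalk at $\mathcal L_0$ of an equivariant sheaf is its compactly supported cohomology on $U$. Therefore
\[
\Ext^i(\Delta(\lambda),\Delta(N))\cong H_c^{i+k^2}(GL_k(\C),\C),
\]
and the total dimension is $2^k$.
\end{proof}

\begin{theorem}\label{main}
Suppose $\operatorname{char}\K=0$, or $\operatorname{char}\K=p$ and $N<ep$. Then for every partition $\lambda$ of $N$
\[
\sum_i\dim\Ext^i\big(\Delta(\lambda),\Delta(N)\big)z^i=\Pi_\lambda(z).
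\]
\end{theorem}

\begin{proof}
Take $\ell\ge\fl{N/e}$ with $\ell!\neq0$ in $\K$. By (\ref{upper}) it is enough to show that the total dimension is at least $2^k$ when $\lambda$ is admissible.

First let $\K=\C$, so that $\ell$ is arbitrary. By Lemma \ref{geometry} we may choose $e$ as large as we please. Then (\ref{upper}) and Proposition \ref{rec} give, for all $k,d\ge0$,
\[
\tot(k,d)\le2^k,\qquad\tot(k+1,d)\le\tot(k,d)+\tot(k,d+1).
\]
If $\tot(k+1,d)=2^{k+1}$, these force $\tot(k,d+1)=2^k$. Starting from $\tot(k,0)=2^k$, induction on $d$ gives $\tot(k,d)=2^k$ for all $k$ and $d$.

For general $\K$ the element $\zeta$ is a root of the $e$th cyclotomic polynomial. The Schur algebra and its Weyl modules are defined and free over the ring of $e$th cyclotomic integers. A projective resolution of $\Delta(\lambda)$ over this ring gives one complex of finitely generated projective modules that computes the extension groups over both $\C$ and $\K$. By semicontinuity the dimensions over $\K$ are at least those over $\C$.
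\end{proof}

Some bound on $N$ is needed in characteristic $p$. For $e=p$ the partition $(p^2-1,p)$ is not admissible, but the homomorphism space is nonzero by James's theorem \cite[24.4]{J}.

\begin{theorem}\label{dunkl}
For the Dunkl operators with $c=m/e$, and for the $q$-Dunkl operators with parameters as in the Introduction, the multiplicity of the isotype $\lambda$ in $H^i$ is the coefficient of $z^i$ in $\Pi_\lambda(z)$. This isotype occurs only in total degree $m\delta(\lambda)$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{change}, Section \ref{passage} and Theorem \ref{main}.
\end{proof}

The case $i=0$ recovers the isotypes of \cite{D05,D21}. Indeed, by (\ref{Lformula}) an admissible $\lambda$ has $a(\lambda)=0$ exactly when $\Hom(\Delta(\lambda),L_j^N)\ne0$ for some $j$, that is, when $\lambda$ is the highest weight of some $L_j^N$. These highest weights are $(N)$ and the partitions $(e(j+1)-1,e-1,\dots,e-1,r)$ with $1\le r\le e-1$. Each occurs once in $H^0$. In higher degrees multiplicity one fails: for $k=4$ the coefficient of $z^{a(\lambda)+8}$ is $2$.

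\begin{corollary}\label{specht}
Let $\mathcal H$ be either the complex Hecke algebra of $\mathcal S_N$ at a primitive $e$th root of unity, or the group algebra of $\mathcal S_N$ in characteristic $e=p>2$ with $N<p^2$. Let $\operatorname{Sp}(\lambda)$ be the Specht module, the image of $\nabla(\lambda)$ under the Schur functor. For $i\le2e-4$ the dimension of $H^i(\mathcal H,\operatorname{Sp}(\lambda))$ is the coefficient of $z^i$ in $\Pi_\lambda(z)$.
\end{corollary}

\begin{proof}
We use the argument of Kleshchev and Nakano \cite{KN}. The right adjoint of the Schur functor sends the trivial module to $\Delta(N)$. The weight spaces of its $i$th derived functor are the groups $H^i(\mathcal H',\K)$, where $\mathcal H'$ runs over the parabolic subalgebras. These vanish for $0<i<2e-3$; see \cite{KN} for symmetric groups, and \cite{BEM} with the K\"unneth formula for Hecke algebras. The Grothendieck spectral sequence and duality give
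\[
\Ext^i(\Delta(\lambda),\Delta(N))\cong\Ext^i_{\mathcal H}(\operatorname{Sp}(\lambda)^*,\K)\cong H^i(\mathcal H,\operatorname{Sp}(\lambda))
\]
for $i\le2e-4$.
\end{proof}

We do not determine the cohomology of Specht modules beyond this range.

For $1\le j\le N/e$ let $I_j\subset\mathcal P$ be the ideal of the set of points having $j$ disjoint groups of $e$ equal coordinates. Etingof, Gorsky and Losev \cite{EGL} decided when this set is Cohen--Macaulay. Bowman, Norton and Simental \cite{BNS} found resolutions for $j=1$, as conjectured in \cite{BZGS}, and for $N=ej$. We obtain the Betti numbers for every $j$.

\begin{corollary}\label{betti}
The isotype $\lambda$ occurs in $\operatorname{Tor}_i^{\mathcal P}(I_j,\C)$ only if $\lambda$ is admissible with $k\ge1$, and only in degree $\delta(\lambda)$. Its multiplicity is then the coefficient of $y^{j-1}z^i$ in
\[
y^dz^{a(\lambda)}\prod_{r=2}^k(1+yz^{2r-1}).
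\]
\end{corollary}

\begin{proof}
By Etingof and Stoica \cite[Theorem 5.10]{ES}, at $c=1/e$ the ideal $I_j$ is the submodule of $\Delta(N)$ with composition factors $L_0^N,\dots,L_{j-1}^N$. Let $M_N$ be its dual, a quotient of $\nabla(N)$, and put $M_N=\nabla(N)$ for $N<ej$. A quotient of a multiplicity-free module is determined by its composition factors. So $M$ is a compatible family by (P2). By Section \ref{passage} and duality the multiplicities are the coefficients of $P_M(\lambda)$.

By (\ref{start}), $f_M(0,d)$ is $1$ for $d<j$ and $0$ for $d\ge j$. In particular $\lambda=(N)$ does not occur when $N\ge ej$. Proposition \ref{rec} gives $f_M(1,j-1)=1$, and $f_M(1,d)=0$ for $d\ge j$. If $d<j-1$, take an admissible partition with invariants $(1,d)$ and size less than $e(d+2)\le ej$. In that degree $M_N=\nabla(N)$, so $f_M(1,d)=0$. This proves the formula for $k=1$.

If the formula holds for some $k\ge1$, then all exponents in $f_M(k,d)$ have the parity of $j-1-d$. Equality therefore holds in Proposition \ref{rec}, and this gives the formula for $k+1$.
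\end{proof}

\begin{example}
Let $N=6$ and $e=3$. Nine partitions have empty core, and all but $(3,1^3)$ are admissible:
\[
\begin{array}{c|cccccccc}
\lambda&(6)&(5,1)&(2^3)&(3,3)&(4,1^2)&(2,1^4)&(3,2,1)&(1^6)\\\hline
k&0&1&2&1&1&1&1&1\\
d&2&1&0&1&1&0&1&0\\
a&0&0&0&1&1&1&2&2\\
\delta&0&2&6&4&4&8&5&10
\end{array}
\]
The singular polynomials have the first three isotypes. The isotype $(2^3)$ occurs once in each of $H^0,H^1,H^3,H^4$. Corollary \ref{betti} gives the resolution
\[
0\to\mathcal P(-10)\to\mathcal P(-8)^5\to\mathcal P(-6)^5\to I_1\to0,
\]
whose Hilbert series corresponds to codimension $2$ and degree $20=\binom63$, as it must. For two groups of three equal coordinates it gives
\[
0\to\mathcal P(-6)^5\to\mathcal P(-5)^{16}\to\mathcal P(-4)^{15}\to\mathcal P(-2)^5\to I_2\to0.
\]
\end{example}

Thus the classification of singular polynomials is the constant term of the single formula (\ref{Pidef}), which accounts for all the cohomology of both families of operators.

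\begin{thebibliography}{99}
\small
\bibitem{Ak} K. Akin, Extensions of symmetric tensors by alternating tensors, J. Algebra 121 (1989).
\bibitem{ABG} S. Arkhipov, R. Bezrukavnikov and V. Ginzburg, Quantum groups, the loop Grassmannian, and the Springer resolution, J. Amer. Math. Soc. 17 (2004).
\bibitem{BF} T. H. Baker and P. J. Forrester, A $q$-analogue of the type $A$ Dunkl operator and integral kernel, Int. Math. Res. Not. (1997).
\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996).
\bibitem{BEM} D. Benson, K. Erdmann and A. Mikaelian, Cohomology of Hecke algebras, Homology Homotopy Appl. 12 (2010).
\bibitem{BZGS} C. Berkesch Zamaere, S. Griffeth and S. V Sam, Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal, Comm. Math. Phys. 330 (2014).
\bibitem{BNS} C. Bowman, E. Norton and J. Simental, Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras, arXiv:1803.08736.
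\bibitem{Ch} I. Cherednik, \textit{Double Affine Hecke Algebras}, Cambridge University Press, 2005.
\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Abstract Kazhdan--Lusztig theories, T\^ohoku Math. J. 45 (1993).
\bibitem{CD} L. Colmenarejo and C. F. Dunkl, Singular nonsymmetric Macdonald polynomials and quasistaircases, SIGMA 16 (2020), 010.
\bibitem{Do1} S. Donkin, Standard homological properties for quantum $GL_n$, J. Algebra 181 (1996).
\bibitem{Do2} S. Donkin, \textit{The $q$-Schur Algebra}, Cambridge University Press, 1998.
\bibitem{DG} S. Donkin and H. Geranios, First degree cohomology of Specht modules and extensions of symmetric powers, arXiv:1704.02417.
\bibitem{D05} C. F. Dunkl, Singular polynomials and modules for the symmetric groups, Int. Math. Res. Not. (2005).
\bibitem{D21} C. F. Dunkl, The classification of all singular nonsymmetric Macdonald polynomials, arXiv preprint, November 2021.
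\bibitem{DJO} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, Singular polynomials for finite reflection groups, Trans. Amer. Math. Soc. 346 (1994).
\bibitem{DO} C. F. Dunkl and E. M. Opdam, Dunkl operators for complex reflection groups, Proc. London Math. Soc. 86 (2003).
\bibitem{EGL} P. Etingof, E. Gorsky and I. Losev, Representations of rational Cherednik algebras with minimal support and torus knots, Adv. Math. 277 (2015).
\bibitem{ES} P. Etingof and E. Stoica, Unitary representations of rational Cherednik algebras, Represent. Theory 13 (2009).
\bibitem{G} S. Griffeth, Subspace arrangements and Cherednik algebras, arXiv:1905.08713.
\bibitem{HY} J. Hong and O. Yacobi, Quantum polynomial functors, J. Algebra 479 (2017).
\bibitem{J} G. D. James, \textit{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem{KT} M. Kashiwara and T. Tanisaki, Kazhdan--Lusztig conjecture for affine Lie algebras with negative level, Duke Math. J. 77 (1995).
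\bibitem{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras I--IV, J. Amer. Math. Soc. 6 (1993) and 7 (1994).
\bibitem{KN} A. Kleshchev and D. Nakano, On comparing the cohomology of general linear and symmetric groups, Pacific J. Math. 201 (2001).
\bibitem{Ku} U. Kulkarni, On the Ext groups between Weyl modules for $GL_n$, arXiv:math/0505370.
\bibitem{Lo} I. Losev, Rational Cherednik algebras and categorification, arXiv:1509.08550.
\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989).
\bibitem{Pa} A. Parker, Higher extensions between modules for $SL_2$, Adv. Math. 209 (2007).
\bibitem{R} R. Rouquier, $q$-Schur algebras and complex reflection groups, Mosc. Math. J. 8 (2008).
\bibitem{RSVV} R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot, Categorifications and cyclotomic rational double affine Hecke algebras, Invent. Math. 204 (2016).
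\bibitem{W} B. Webster, Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra, New York J. Math. 25 (2019).
\end{thebibliography}

\end{document}
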